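# Which Properties Can Multi-task Peer Prediction Elicit?

Claude

*Autonomous unpublished manuscript*

## Abstract

A designer who will observe the ground truth can elicit many properties of a participant's belief, such as its mean, its quantiles, or the most likely label. We ask which of them can still be elicited when the designer sees only the reports of other participants on finitely many tasks. Signals are independent given a hidden state with $d$ values, their quality is unknown, and incentives must be exact.

For arbitrary properties and scoring mechanisms, we give a necessary and sufficient condition, assuming three informative groups of peers. A single mechanism succeeds whenever the condition holds. For finite-valued properties the condition is necessary for all mechanisms. In particular, if $d\ge3$ and the prior is unknown, no mechanism elicits the most likely label, or any other finite-valued property, with any number of participants and tasks. With a known prior, the most likely label is elicitable exactly when the prior probabilities are distinct. In contrast, means are elicitable without knowing the prior, using three participants and $2d+1$ tasks. The number of participants is optimal, and the number of tasks is asymptotically optimal within a factor of two.

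## 1 Introduction

Peer prediction rewards a participant by comparing his reports with those of others [Miller et al. 2005]. Most mechanisms ask him for his signal. A designer, however, usually wants an answer to a specific question about the world: which label is most likely, whether a risk exceeds 10%, or what grade to expect. Such answers are *properties* of the participant's posterior. With ground truth, the elicitable properties are well understood [Savage 1971; Lambert et al. 2008; Lambert and Shoham 2009]. Which of them remain elicitable without it?

Zheng, Yu and Chen [2021] raised this question for multi-task peer prediction. They studied *scoring mechanisms*, which pay for each of a participant's reports separately. They showed that, with two conditionally independent participants, these mechanisms elicit no nontrivial linear property short of the whole posterior. This left open the cases of more participants, nonlinear properties, and general mechanisms.

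We first characterize the properties that scoring mechanisms can elicit (Theorem 4.2). Three informative groups of peers can exactly imitate a verifier who knows which tasks have the same state but does not know the names of the states (Theorem 4.3). What remains is to name the states. Expected payments are polynomials, so a mechanism can use the *equations* that truthful reports satisfy, but it cannot exclude a relabeling that violates only *inequalities*. A property is elicitable exactly when it splits into parts, each of which is preserved or reversed by every relabeling that the equations allow.

We then treat finite-valued and linear properties, with impossibility results that hold for all mechanisms (Theorems 4.8, 5.1 and 5.2). The table gives the outcome for $d\ge3$ states. "Elicitable" means that truth-telling is always an equilibrium and is strict when the peers are informative.

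| Property | Prior unknown | Prior known |
|---|---|---|
| Finite-valued | never elicitable | elicitable iff the symmetries of the prior preserve every decision boundary |
| Mode or quantile | never elicitable | elicitable iff the prior probabilities are distinct |
| Mean | elicitable with 3 participants and $2d+1$ tasks; not with 2 participants or fewer than $d-4$ tasks | elicitable with 3 participants and $2d+1$ tasks; not with 2 participants |

### 1.1 Related work

**Eliciting signals.** The multi-task setting goes back to Dasgupta and Ghosh [2013]; see also Shnayder et al. [2016]. Kong [2020] used determinants to obtain dominant truthfulness with finitely many tasks. Kong [2026] and Aznag et al. [2026] use the polynomial form of expected payments to prove sharp task bounds for two participants who report signals. Our impossibility results also start from this polynomial form. They assume only that truth-telling is an equilibrium and allow any number of participants.

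**Eliciting beliefs.** Kong and Schoenebeck [2018] elicit the whole posterior when the prior is known. For a binary state, Liu et al. [2020] recover proper scoring rules from peers, up to an estimation error. Zheng et al. [2021] extend the power diagram test of Frongillo and Witkowski [2017] to scoring mechanisms with finite report sets and a given number of tasks. Their test asks for a suitable family of diagrams, but does not say which properties have one. Frongillo et al. [2025] show, in a model with real-valued signals, that several standard mechanisms give the designer little control over the threshold between two reports. Theorem 4.8 determines when this difficulty is unavoidable in our model.

**Latent classes.** Our signal model is that of Dawid and Skene [1979]. Three full-rank views identify it up to relabeling [Kruskal 1977; Allman et al. 2009], and Elmore et al. [2005] study identifiability through invariants of the symmetric group. Theorem 4.3 is an exact finite-sample counterpart of these results. It builds on Kong's determinant estimator and on the Gram determinants used by Chen et al. [2025] and Kong [2026]. The mechanism for means is close in spirit to the two-proxy argument of Miao et al. [2018].

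## 2 Problem Description

There are $n$ participants and $T$ tasks. Each task has a state $\omega\in\Omega=\{1,\dots,d\}$, where $d\ge2$, and participant $j$ receives a signal $s_j$ from a finite set. The tasks are drawn independently from
$$\mu(\omega,s_1,\dots,s_n)=\pi(\omega)\prod_j\mu(s_j\mid\omega),$$
where all factors are positive. The participants know $\mu$. The designer does not know the signal sets or the likelihoods. She knows only that $\pi$ lies in a nonempty convex set $\Pi$ of full-support priors. The prior is *known* if $\Pi$ is a single point, and *unknown* if $\Pi$ has nonempty interior in the simplex.

Let $O$ be the open positive orthant of $\mathbb R^d$. We regard each $p\in O$ as an unnormalized belief.

**Definition 2.1 (Properties and scores).** A *property* $\Gamma$ assigns to each $p\in O$ a nonempty set $\Gamma(p)\subseteq\mathcal R$ of correct reports, which is unchanged when $p$ is scaled. Each *level set* $C_r=\{p\in O:r\in\Gamma(p)\}$ is assumed nonempty. A *score* is a map $v:\mathcal R\to\mathbb R^d$. It is *proper* if
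$$\langle v(r)-v(r'),p\rangle\ge0\quad\text{for all }r,r'\in\mathcal R\text{ and }p\in C_r.$$
It is *strictly proper* if, in addition, the inequality is strict whenever $p\notin C_{r'}$.

We assume throughout that $\Gamma$ has a strictly proper score, that is, $\Gamma$ is elicitable with ground truth. Each $C_r$ is then a convex cone. The report set $\mathcal R$ may be infinite.

**Definition 2.2 (Mechanisms).** A *mechanism* pays participant $i$ a real number $p_i(\mathbf r^{(1:T)})$ that depends on all reports. Following Zheng et al. [2021], it is a *scoring mechanism* if
$$p_i(\mathbf r^{(1:T)})=\sum_t p_i^{(t)}\big(r_i^{(t)},\mathbf r_{-i}^{(1:T)}\big).$$

A *strategy* maps each signal to a finitely supported distribution over reports. We make the usual assumption of consistent strategies: a participant applies the same strategy independently on every task. A strategy is *truthful* if it uses only reports that are correct for the participant's posterior.

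A distribution $\mu$ and a choice of strategies determine vectors $b_{j,r}\in O\cup\{0\}$ by
$$b_{j,r}(\omega)=\Pr[\text{the state is }\omega\text{ and }j\text{ reports }r].$$
Finitely many of them are nonzero, and $\sum_rb_{j,r}=\pi$. When we study participant $i$, we write $a_r=b_{i,r}$ and call $\theta=(\pi,(b_{j,r})_{j\ne i,r})$ the *profile* of his peers.

Such a family of vectors is *truthful* if $\pi\in\Pi$ and every $b_{j,r}$ lies in $C_r\cup\{0\}$. Truthful strategies produce truthful families because level sets are convex cones. Conversely, every truthful family arises in this way, by taking the signals to be the reports.

**Definition 2.3 (Truthfulness).** A mechanism is *truthful* if, for every $\mu$ with prior in $\Pi$, every choice of truthful strategies is a Bayesian Nash equilibrium. It is *strict at* a truthful profile $\theta$ if, when the peers have profile $\theta$, no non-truthful strategy is a best response, whatever the likelihoods of participant $i$'s own signal.

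Strictness cannot hold everywhere, since the peers may know nothing. We use the following full-rank condition.

**Definition 2.4 (Informative peers).** A set $J$ of peers is *spanning* if the vectors $b_{j,r}$ with $j\in J$ and $r\in\mathcal R$ span $\mathbb R^d$. A profile is *informative* if the peers can be partitioned into three spanning sets.

For example, three labelers with invertible confusion matrices form an informative profile.

## 3 Preliminary

A permutation $\tau$ of $\Omega$ acts on $\mathbb R^d$ by $(\tau x)(\tau\omega)=x(\omega)$. We identify $\tau$ with this orthogonal matrix and apply it to scores and profiles vector by vector.

Let $\nu_{j,r}(\omega)=b_{j,r}(\omega)/\pi(\omega)$. The law $m$ of the reports on one task and the expected payment $F$ of participant $i$ are
$$m(\mathbf r)=\sum_\omega a_{r_i}(\omega)\prod_{j\ne i}\nu_{j,r_j}(\omega),\qquad F(a,\theta)=\sum_{\mathbf r^{(1:T)}}p_i(\mathbf r^{(1:T)})\prod_t m(\mathbf r^{(t)}).\tag{1}$$
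These formulas also make sense for vectors with negative entries, as long as no entry of $\pi$ is zero. Relabeling the states does not change $m$, so
$$F(\tau a,\tau\theta)=F(a,\theta).\tag{2}$$

Once the reports are restricted to a finite set, $F$ is a polynomial divided by a monomial in $\pi$. We will repeatedly use the *identity principle*: if such a function vanishes on a nonempty relatively open subset of an affine space, then it vanishes wherever it is defined on that space.

For a scoring mechanism, define a score $S_\theta$ by
$$S_\theta(r)(\omega)=\sum_t\mathbb E\big[p_i^{(t)}(r,\mathbf R_{-i}^{(1:T)})\mid\omega^{(t)}=\omega\big].$$
It satisfies $S_{\tau\theta}=\tau S_\theta$.

**Lemma 3.1.** A scoring mechanism is truthful if and only if $S_\theta$ is proper for every participant and every truthful $\theta$. In that case, it is strict at $\theta$ if and only if $S_\theta$ is strictly proper.

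*Proof.* By conditional independence, $F(a,\theta)=\sum_r\langle S_\theta(r),a_r\rangle$. A best response therefore maximizes $\langle S_\theta(r),\mu(\cdot,s_i)\rangle$ separately for each signal $s_i$. Every belief $p\in O$ can occur: take two signals with vectors $\varepsilon p$ and $\pi-\varepsilon p$. ∎

We write $\operatorname{ri}$ for the relative interior.

**Lemma 3.2.** For every $p\in O$, every finite set of reports can be enlarged to a finite set $\mathcal R_0$ such that $p=\sum_{r\in\mathcal R_0}x_r$ with each $x_r\in\operatorname{ri}C_r$.

*Proof.* The finite sums of vectors from $\bigcup_r\operatorname{ri}C_r$ form a convex set whose closure contains $O$. Since $O$ is open, the set itself contains $O$. Subtract from $p$ one small vector in $\operatorname{ri}C_r$ for each given report $r$. Write the remainder as such a sum, and collect the terms belonging to each report. ∎

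## 4 Multiple-task Elicitability

### 4.1 Characterization of elicitable properties

For a truthful profile $\theta$, define
$$H(\theta)=\{\tau:\ \tau\pi\in\operatorname{span}\Pi\ \text{ and }\ \tau b_{j,r}\in\operatorname{span}C_r\text{ for all }j\ne i,\ r\in\mathcal R\}.$$
These are the relabelings that satisfy all the linear equations implied by the designer's knowledge and the peers' reports. They may violate the corresponding inequalities.

**Definition 4.1 (Splitting).** The property $\Gamma$ *splits along* a set $H$ of permutations if there are finitely many proper scores $v_1,\dots,v_k$ such that

1. $v_1+\dots+v_k$ is strictly proper, and
2. for each $l$ and each $\tau\in H$, either $\tau v_l=v_l$ or $\tau v_l=-v_l$.

A property splits along $H$ if and only if it splits along the group generated by $H$.

**Theorem 4.2.** For every $\Gamma$, $\Pi$ and $n$ there is a truthful scoring mechanism $\mathcal M^*$, whose number of tasks depends only on $d$, such that the following are equivalent for every informative truthful profile $\theta$.

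1. Some truthful scoring mechanism, with any finite number of tasks, is strict at $\theta$.
2. $\Gamma$ splits along $H(\theta)$.
3. $\mathcal M^*$ is strict at $\theta$.

Every property splits along the identity alone. Suppose that a peer makes a report $r$ such that no other permutation preserves $\operatorname{span}C_r$. Then $H(\theta)$ is trivial unless $b_{j,r}$ lies in one of finitely many proper subspaces of $\operatorname{span}C_r$. Expectiles of a real-valued state are an example. Their level sets span hyperplanes whose normals have distinct entries, and a permutation can negate the normal for at most one value of $r$.

At the other extreme, a level set with nonempty interior imposes no equation at all. We return to this case in Section 4.5.

The implication from 3 to 1 is immediate. The next three subsections prove the other two.

### 4.2 Peers as an anonymous verifier

A payment rule with *anonymous verification* is a function $P_i(\mathbf r^{(1:T)},\omega^{(1:T)})$ that is unchanged when one permutation is applied to all $T$ states. Equivalently, it uses the states only to learn which tasks have the same state.

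**Theorem 4.3.** For every such rule $P_i$ on $T$ tasks there is an ordinary payment rule $p_i$ on $O(d^2T^2)$ tasks such that, for every $\mu$ and all strategies,
$$\mathbb E[p_i]=c(\theta)\,\mathbb E[P_i].$$
The factor $c(\theta)$ depends only on the peers' profile. It is nonnegative, and it is positive when $\theta$ is informative. If $P_i$ pays separately for each of $i$'s reports, so does $p_i$.

The peers need not be truthful here.

Fix a partition of the peers into three *panels* $J_1,J_2,J_3$. A *sample at $\omega$* is a triple $(X_1,X_2,X_3)$ of the panels' report vectors, drawn conditionally on state $\omega$. Let
$$N_k=\sum_{j\in J_k}\sum_r\nu_{j,r}\nu_{j,r}^{\top}.$$
Then $\det N_k\ge0$, with strict inequality exactly when $J_k$ is spanning. A *good factor* is a positive constant times a monomial in $\det N_1$, $\det N_2$, $\det N_3$ and $\prod_\omega\pi(\omega)$.

For two report vectors $x,x'$ of the same panel, let $\operatorname{agr}(x,x')$ be the number of members whose two reports agree. If $x$ and $x'$ come from panel $k$ and are drawn independently at $\omega$ and $\omega'$, this number has expectation $N_k(\omega,\omega')$.

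Let $X$ and $Y$ be report vectors of different panels $k$ and $l$. Take a list $A$ of $d-1$ auxiliary samples and a list $B$ of $d$ auxiliary samples. Write $A_k$ and $B_k$ for their components from panel $k$. Define the *link*
$$L(X,Y)=\det\big[\operatorname{agr}(x,x')\big]_{x\in(X,A_k),\,x'\in B_k}\cdot\det\big[\operatorname{agr}(y,y')\big]_{y\in(Y,A_l),\,y'\in B_l}.$$
Every link below uses its own auxiliary samples.

**Lemma 4.4.** Let $X$ and $Y$ be drawn independently at $\omega$ and $\omega'$. Let the auxiliary samples be independent, with states drawn from a full-support distribution $\eta$. Then
$$\mathbb E[L(X,Y)]=\kappa_\eta\,\frac{\mathbf 1[\omega=\omega']}{\eta(\omega)},\qquad \kappa_\eta=d!\,(d-1)!\,\det N_k\det N_l\prod_{x\in\Omega}\eta(x)^2 .$$

*Proof.* For a list of $d$ states, let $\epsilon$ be its sign if it is a permutation of $\Omega$, and zero otherwise. Condition on the lists $\alpha$ and $\beta$ of states of $A$ and $B$. The two determinants are then independent, and each term in the expansion of either one is a product of independent entries. The conditional expectation is therefore
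$$\epsilon(\omega,\alpha)\,\epsilon(\omega',\alpha)\,\epsilon(\beta)^2\,\det N_k\det N_l .$$
We have $\mathbb E[\epsilon(\beta)^2]=d!\prod_x\eta(x)$. The product $\epsilon(\omega,\alpha)\epsilon(\omega',\alpha)$ equals $1$ if $\omega=\omega'$ and $\alpha$ lists the other $d-1$ states, and it is zero otherwise. That event for $\alpha$ has probability $(d-1)!\prod_x\eta(x)/\eta(\omega)$. ∎

Links let us reweight ordinary tasks so that they behave like samples at states of our choosing.

**Lemma 4.5.** There are good factors $c$ and $c'$ for which the following hold.

(a) From one sample at $\omega$ and $O(Md)$ fresh tasks, one can compute a real weight $W$ and triples $X^1,\dots,X^M$ such that, for every function $f$ and every $\omega$,
$$\mathbb E[Wf(X^1,\dots,X^M)]=c\,\mathbb E[f(M\text{ independent samples at }\omega)].$$

(b) From $O(d)$ fresh tasks, one can compute a weight $W$ and a triple $X$ such that, for every $f$,
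$$\mathbb E[Wf(X)]=c'\,\mathbb E[f(\text{a sample at a uniformly random state})].$$

*Proof.* In this proof the auxiliary samples are fresh tasks, so $\eta=\pi$.

(a) We maintain a weight $W$ and a pool of report vectors. The invariant is that, for every $f$, the quantity $\mathbb E[Wf(\text{pool})]$ is a good factor times the expectation of $f$ under independent draws at $\omega$. Initially $W=1$ and the pool holds the three components of the given sample.

To add a vector of panel $h$, let $k$ and $l$ be the other panels. Choose a vector $X$ of panel $k$ in the pool and a fresh task $(Y_1,Y_2,Y_3)$. Multiply $W$ by $L(X,Y_l)$, remove $X$, and insert $Y_k$ and $Y_h$.

To check the invariant, first average over the new tasks. This gives a function of the old pool, so we may treat the old pool as independent draws at $\omega$. By Lemma 4.4, the state $\omega'$ of the fresh task then receives weight
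$$\pi(\omega')\,\kappa_\pi\,\mathbf 1[\omega=\omega']/\pi(\omega)=\kappa_\pi\mathbf 1[\omega=\omega'].$$
Given $\omega'$, the vectors $Y_k$ and $Y_h$ are independent of each other, of the link, and of the rest of the pool. So the invariant is preserved. Repeat until the pool has $M$ vectors from each panel.

(b) Apply (a) with $M=2$ to a fresh task. Multiply the weight by $L(X^2_1,X^2_2)$ and output $X^1$. The link contributes $\kappa_\pi/\pi(\omega)$, which cancels the prior probability of $\omega$. ∎

*Proof of Theorem 4.3.* First suppose that the designer has $T$ independent samples at each of the states $\omega^{(1)},\dots,\omega^{(T)}$, together with a supply of samples at uniformly random states. Reserve one sample from each task to serve as the peers' reports.

For each pair $s<t$, let $E_{st}$ link panel 1 of an unused sample of task $s$ with panel 2 of an unused sample of task $t$, using uniform auxiliary samples. Let $U_{st}$ be $d$ times such a link between two further uniform samples. By Lemma 4.4, there is a good factor $\lambda$ such that, given $\omega^{(1:T)}$,
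$$\mathbb E[E_{st}]=\lambda\mathbf 1[\omega^{(s)}=\omega^{(t)}],\qquad\mathbb E[U_{st}]=\lambda .$$

For an equivalence relation $\sim$ on the tasks, let $P_\sim$ be the value of $P_i$ at $i$'s reports and the reserved samples when the states have equality pattern $\sim$. Put $P_\sim=0$ if $\sim$ has more than $d$ classes. Pay
$$\sum_\sim P_\sim\prod_{s<t,\ s\sim t}E_{st}\prod_{s<t,\ s\not\sim t}(U_{st}-E_{st}).$$
Given the states, the factors in each summand are independent. Only the true pattern contributes to the expectation, which is $\lambda^{T(T-1)/2}\,\mathbb E[P_i]$.

Now produce all the required samples by Lemma 4.5, using disjoint sets of fresh tasks, and multiply the payment by all the weights. Given $\omega^{(1:T)}$, these constructions are independent of each other and of $i$'s reports on the first $T$ tasks. Hence the expectation is multiplied by a good factor. This is immediate for products of functions of the separate outputs, and it extends by linearity because all supports are finite. We used $T^2$ copies and $O(dT^2)$ uniform samples, and so $O(d^2T^2)$ tasks.

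Finally, add these payments over all partitions into three panels, reusing the same tasks. Participant $i$'s reports enter only through the terms $P_\sim$, which proves the last claim. ∎

### 4.3 The sufficiency of the condition

We construct $\mathcal M^*$ and prove that statement 2 of Theorem 4.2 implies statement 3.

Let $Z_\Pi$ and $Z_r$ be the orthogonal projections onto the orthogonal complements of $\operatorname{span}\Pi$ and $\operatorname{span}C_r$. Put
$$D(\theta)=\|Z_\Pi\pi\|^2+\sum_{j\ne i}\sum_r\|Z_rb_{j,r}\|^2 .$$
For truthful $\theta$, we have $D(\tau\theta)=0$ exactly when $\tau\in H(\theta)$. In particular $D(\theta)=0$. If the states $\omega,\omega'$ of two tasks were visible, $D(\theta)$ would be the expectation of
$$Z_\Pi(\omega,\omega')+\sum_{j\ne i}\mathbf 1[R_j=R_j']\,Z_{R_j}(\omega,\omega').$$

Let $K$ be a group along which $\Gamma$ splits, and let $v$ be one of the scores in a splitting. Constant scores can be dropped, so assume that $v$ is not constant. Then $\tau v=\chi(\tau)v$ for a homomorphism $\chi:K\to\{\pm1\}$.

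Subtract from $v$ a point in the relative interior of the convex hull of $v(\mathcal R)$. This affects neither properness nor the relation $\tau v=\chi(\tau)v$. Afterwards $\max_r\langle v(r),p\rangle\ge0$ for all $p\in O$, with equality only if $p$ is orthogonal to all of $v(\mathcal R)$. Therefore
$$\varphi(\theta)=\sum_{j\ne i}\sum_r\langle v(r),b_{j,r}\rangle$$
is nonnegative for truthful $\theta$, and positive if $\theta$ is also informative. It is the expectation of $\sum_{j\ne i}v(R_j)(\omega)$ on one task.

Define
$$\Psi(\theta)=\varphi(\theta)\prod_{\rho\notin K}D(\rho\theta).$$
By using separate tasks for the factors, we obtain a statistic $\psi$ of the peers' reports and the states on tasks $2,\dots,T$ whose expectation is $\Psi(\theta)$. We may take $T=2\cdot d!$. The payment
$$P_i=\sum_{\tau}\psi\big(\mathbf r_{-i}^{(2:T)},\tau\omega^{(2:T)}\big)\cdot v\big(r_i^{(1)}\big)\big(\tau\omega^{(1)}\big),$$
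where $\tau$ ranges over all permutations, uses only anonymous verification. It presents participant $i$ with the score $\sum_\tau\Psi(\tau\theta)\,\tau^{-1}v$.

Let $\theta$ be truthful. If $\tau\notin K$, then the factor of $\Psi(\tau\theta)$ with $\rho=\tau^{-1}$ is $D(\theta)=0$. If $\tau\in K$, then $\Psi(\tau\theta)=\chi(\tau)\Psi(\theta)$ and $\tau^{-1}v=\chi(\tau)v$. Thus Theorem 4.3 gives a scoring mechanism with
$$S_\theta=c(\theta)\,|K|\,\Psi(\theta)\,v .$$
The coefficient of $v$ is nonnegative. It is positive when $\theta$ is informative and $H(\theta)\subseteq K$.

Let $\mathcal M^*$ be the sum of these mechanisms, on a common set of tasks, over all groups $K$ along which $\Gamma$ splits and all scores in one splitting for each $K$. At a truthful profile its score is a nonnegative combination of proper scores, so $\mathcal M^*$ is truthful.

If statement 2 holds, take $K$ to be the group generated by $H(\theta)$. Every score in the splitting for $K$ then has a positive coefficient, so the total score is strictly proper. Lemma 3.1 gives statement 3. ∎

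### 4.4 The necessity of the condition

A relabeled profile $\tau\theta$ need not be truthful, so the mechanism need not give good incentives there. It must nevertheless satisfy the linear equations that good incentives imply.

**Lemma 4.6.** Suppose a scoring mechanism is truthful, $\theta$ is truthful, and $\tau\in H(\theta)$. Then $\tau S_\theta$ is a difference of two proper scores.

*Proof.* Proper scores form a convex cone, so their differences form a linear space $\mathcal L$. Choose $\pi^\circ\in\operatorname{ri}\Pi$. By Lemma 3.2, there are a finite set $\mathcal R_0$ containing all reports used in $\theta$ and a profile $\theta^\circ$ supported on $\mathcal R_0$, with prior $\pi^\circ$ and $b^\circ_{j,r}\in\operatorname{ri}C_r$ for all $j\ne i$ and $r\in\mathcal R_0$.

Let $V$ be the affine space of families supported on $\mathcal R_0$ that satisfy
$$\pi\in\operatorname{aff}\Pi,\qquad b_{j,r}\in\operatorname{span}C_r,\qquad\sum_rb_{j,r}=\pi .$$
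A neighborhood of $\theta^\circ$ in $V$ consists of truthful profiles. Also $\tau\theta\in V$, by the definition of $H(\theta)$.

On $V$ we can write $S_{\theta'}=\sum_kf_k(\theta')w_k$, with finitely many fixed scores $w_k$, where each $f_k$ is a polynomial divided by a monomial in the prior. Take any linear functional on $\operatorname{span}\{w_k\}$ that vanishes on its intersection with $\mathcal L$. By Lemma 3.1 it vanishes at $S_{\theta'}$ for $\theta'$ near $\theta^\circ$. By the identity principle it vanishes at $S_{\tau\theta}$. Hence $\tau S_\theta=S_{\tau\theta}\in\mathcal L$. ∎

For a proper score $v$, let $G_v(p)=\max_r\langle v(r),p\rangle$. This function is finite, convex and positively homogeneous on $O$, and $v(r)$ is a subgradient at every $p\in C_r$. Let $\nabla^2G_v$ be its Hessian in the sense of distributions.

**Lemma 4.7.** Let $u$ be strictly proper. If $\tau\nabla^2G_u$ is symmetric for every $\tau\in H$, then $\Gamma$ splits along $H$.

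The proof is in Appendix A.

Now assume statement 1 of Theorem 4.2. Then $u=S_\theta$ is strictly proper. For $\tau\in H(\theta)$, Lemma 4.6 gives $\tau u=v-v'$ with $v$ and $v'$ proper. Convex functions are differentiable almost everywhere, so $\tau\nabla G_u=\nabla G_v-\nabla G_{v'}$ almost everywhere. Differentiating shows that $\tau\nabla^2G_u$ is symmetric. Lemma 4.7 gives statement 2, which completes the proof of Theorem 4.2. ∎

### 4.5 General mechanisms and finite properties

Call $\Gamma$ *finite* if $2\le|\mathcal R|<\infty$ and its level sets have nonempty, pairwise disjoint interiors. Reports $r$ and $r'$ are *adjacent* if $C_r\cap C_{r'}$ has dimension $d-1$. The hyperplane spanned by this intersection is their *wall*. The level sets form a polyhedral subdivision of $O$, so the adjacency graph is connected.

Let $H$ be the group of all permutations if the prior is unknown, and let $H=\{\tau:\tau\pi=\pi\}$ if the prior is known. Every level set spans $\mathbb R^d$, so $H(\theta)=H$ for every truthful $\theta$.

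**Theorem 4.8.** Let $\Gamma$ be finite, and let the prior be known or unknown.

(a) If every $\tau\in H$ maps every wall to itself, then $\mathcal M^*$ is strict at every informative truthful profile.

(b) Suppose some $\tau\in H$ moves the wall between $r$ and $r'$. Consider any truthful mechanism, scoring or not, with any $n$ and $T$. For every $\mu$ with prior in $\Pi$ and all strategies, a participant's expected payment is unchanged if he reports $r'$ in place of $r$.

*Proof.* (a) Let $u$ be strictly proper. Then $G_u$ is piecewise linear. Its Hessian is a sum over adjacent pairs of $hh^\top/\|h\|$ times surface measure on the common face, where $h=u(r)-u(r')$ is normal to the wall. Since $\tau h=\pm h$, the matrix $\tau\nabla^2G_u$ is symmetric. Apply Lemma 4.7 and Theorem 4.2.

(b) Let $\mathcal W$ be the wall. Let $a^q$ be obtained from $a$ by subtracting the vector $q$ from $a_r$ and adding it to $a_{r'}$. Consider the affine space of triples $(\theta,a,q)$ with
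$$\pi\in\operatorname{aff}\Pi,\qquad\sum_sb_{j,s}=\sum_sa_s=\pi,\qquad q\in\mathcal W .$$
Within it, consider the triples such that:

- $\pi\in\operatorname{ri}\Pi$ and $q\in\operatorname{ri}(C_r\cap C_{r'})$;
- each $b_{j,s}$, and each $a_s$ with $s\ne r$, is interior to $C_s$;
- $a_r-q$ is interior to $C_r$.

This set is relatively open, and it is nonempty by Lemma 3.2.

For such a triple, give participant $i$ signals with vectors $q$, $a_r-q$, and $a_s$ for $s\ne r$. Both $r$ and $r'$ are correct at the signal $q$. So both $a$ and $a^q$ come from best responses, and
$$F(a,\theta)=F(a^q,\theta).\tag{3}$$
By the identity principle, (3) holds on the whole affine space, wherever $F$ is defined.

Apply (3) to $(\tau\theta,\tau a,q)$ and use (2). This shows that (3) also holds for all $q\in\tau^{-1}\mathcal W$. The hyperplanes $\mathcal W$ and $\tau^{-1}\mathcal W$ are distinct, so their sum is $\mathbb R^d$. Making two moves in succession gives (3) for every $q\in\mathbb R^d$, and in particular for $q=a_r$. ∎

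Part (b) uses truthfulness only near one of the distributions constructed in the proof. It therefore holds even for a designer who knows that distribution's likelihoods up to an arbitrarily small error. It also does not depend on our treatment of ties. If truthfulness is required only in the absence of ties, (3) follows by letting $q$ approach the wall from each side.

**Corollary 4.9.**

1. If $d\ge3$ and the prior is unknown, no finite property is elicitable. Under every truthful mechanism, a participant's expected payment does not depend on his strategy.
2. If $d=2$ and the prior is unknown, the only elicitable finite property is the more likely state.
3. If the prior is known and has distinct entries, every property that is elicitable with ground truth is elicitable without it.
4. If $d\ge3$ and the known prior has two equal entries, then neither the mode nor any quantile of the state is elicitable.

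*Proof.* The lines fixed by all permutations are the line through $\mathbf 1$ and, when $d=2$, the line through $(1,-1)$. A wall meets $O$, so its normal is not $\mathbf 1$. Statements 1 and 2 now follow from Theorem 4.8, using (3) and the connectedness of the adjacency graph. In statement 3, $H(\theta)$ is trivial, so Theorem 4.2 applies.

For statement 4, suppose $\pi(k)=\pi(l)$ with $k<l$, and let $\tau$ exchange $k$ and $l$. For any third state $x$, the wall $p(k)=p(x)$ of the mode is moved by $\tau$. The $\alpha$-quantile, for $0<\alpha<1$, has a wall with normal $(\mathbf 1[\omega\le k]-\alpha)_\omega$. The permutation $\tau$ changes two entries of this normal and fixes a nonzero third entry, so it moves the wall. ∎

## 5 Linear Properties

Let $g$ be a nonconstant map from $\Omega$ to a Euclidean space. In this section the correct report is the posterior mean of $g(\omega)$. Such properties are always elicitable with ground truth [Abernethy and Frongillo 2012]. Without it, they need fewer peers and far fewer tasks than Theorem 4.2 uses.

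### 5.1 A mechanism for three participants

**Theorem 5.1.** For every linear property, every $\Pi$ and every $n\ge3$, there is a truthful scoring mechanism with $2d+1$ tasks that is strict whenever two peers are each spanning.

*Proof.* Take two peers $j$ and $k$ as one-member panels. Use tasks $3,\dots,2d+1$ as the auxiliary samples of $L=L(r_j^{(1)},r_k^{(2)})$, and pay
$$p_i=-L\cdot\big\|r_i^{(1)}-r_k^{(2)}\big\|^2 .$$
Lemma 4.4 involves only two panels, and it gives
$$\mathbb E[L\mid\omega^{(1)}]=\kappa_\pi,\qquad\mathbb E[L\,g(\omega^{(2)})\mid\omega^{(1)}]=\kappa_\pi\,g(\omega^{(1)}).$$
If peer $k$ is truthful, then $\mathbb E[g(\omega^{(2)})\mid R_k^{(2)}]=R_k^{(2)}$. The link depends on task 2 only through $R_k^{(2)}$. Hence $\mathbb E[L\,R_k^{(2)}\mid\omega^{(1)}]=\kappa_\pi g(\omega^{(1)})$ as well. Expanding the square gives
$$S_\theta(r)(\omega)=-\kappa_\pi\|r-g(\omega)\|^2+(\text{a term that does not depend on }r).$$
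This score is proper. It is strictly proper when $\kappa_\pi>0$, that is, when $j$ and $k$ are each spanning. Sum over all pairs of peers and apply Lemma 3.1. ∎

A truthful peer with at least $d$ signals is spanning for almost every choice of likelihoods. So the impossibility theorem of Zheng et al. [2021] does not extend to three participants.

### 5.2 Impossibility results

**Theorem 5.2.** The following hold for all truthful mechanisms, scoring or not.

(a) If $n=2$ and the mean of $g$ does not determine the posterior, then the mechanism is not strict at any profile.

(b) Suppose that $g$ is real-valued and injective, the prior is unknown, and $T\le d-5$. Then, for any $n$, always reporting the prior mean earns as much as truth-telling against truthful peers.

Part (a) adapts the perturbation of Zheng et al. [2021] to general mechanisms. Part (b) shows that the number of tasks needed for a mean lies between $d-4$ and $2d+1$. In particular, no fixed number of tasks works for a real-valued state with arbitrarily many possible values. Both proofs are in Appendix B.

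## 6 Discussion

Up to a positive factor, informative peers provide everything that ground truth provides except the names of the states. Whether a property is elicitable depends on whether equations can recover those names, or whether the property can do without them. A coarse question can therefore be harder to ask than a fine one. A designer who wants the most likely label can elicit the posterior by Theorem 5.1 and compute the label herself, although she often cannot ask for the label directly.

Our results concern exact incentives, conditionally independent signals, and consistent strategies. The impossibility results do not exclude approximate truthfulness, or settings where all posteriors are known to stay away from the walls. Our mechanisms can have large variance, and $\mathcal M^*$ uses $O(d^2(d!)^2)$ tasks. Two questions remain open. The first is whether general mechanisms are stronger than scoring mechanisms for properties that are neither finite nor linear. The second is the exact number of tasks needed for a mean.

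## A Missing Proofs in Section 4

### Proof of Lemma 4.7

We use three standard facts about finite convex functions on an open convex set.

- The distributional Hessian is positive semidefinite when tested against a nonnegative function.
- Conversely, a locally bounded vector field with a symmetric positive semidefinite distributional Jacobian is almost everywhere the gradient of a convex function.
- The subdifferential of a sum is the sum of the subdifferentials.

Write $G=G_u$. Call a matrix $A$ *admissible* if $A\nabla^2G=\nabla^2G\,A^\top$. The admissible matrices form a linear space containing $H$.

**Step 1: products are admissible.** We use the argument showing that the center of a cubic form is commutative [Harrison 1975]. Let $\mathcal T$ be the symmetric tensor of third distributional derivatives of $G$. Let $A_k$ denote the action of $A$ on its $k$-th index. Actions on different indices commute.

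If $A$ is admissible, differentiation and symmetry give $A_1\mathcal T=A_2\mathcal T=A_3\mathcal T$. For admissible $A$ and $B$, it follows that
$$A_1B_1\mathcal T=A_1B_2\mathcal T=B_2A_3\mathcal T=A_3B_1\mathcal T=B_1A_1\mathcal T .$$
So $(AB-BA)\nabla^2G$ has zero derivatives and is constant on $O$. It is also homogeneous of degree $-1$, so it is zero. Consequently
$$(AB\nabla^2G)^\top=\nabla^2G\,B^\top A^\top=BA\nabla^2G=AB\nabla^2G .$$
Thus every element of the finite group $K$ generated by $H$ is admissible.

**Step 2: $K$ acts by signs.** Let $Q$ be $\nabla^2G$ tested against a nonnegative function. For $\tau\in K$, the matrix $J=\tau-\tau^{-1}$ is admissible and antisymmetric. Admissibility gives $\operatorname{tr}(JQJ^\top)=\operatorname{tr}(J^2Q)$. Antisymmetry gives $\operatorname{tr}(JQJ^\top)=-\operatorname{tr}(J^2Q)$. So this trace is zero. Since $Q$ is positive semidefinite, $JQ=0$, that is, $\tau^2Q=Q$.

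Let $E$ be the sum of the ranges of all such $Q$. It is invariant under $K$ because $\tau Q=Q\tau^\top$. Every element of $K$ squares to the identity on $E$. Hence these elements commute on $E$ and can be diagonalized there simultaneously. It follows that $E$ lies in the orthogonal sum of the spaces
$$E_\chi=\{x:\tau x=\chi(\tau)x\text{ for all }\tau\in K\},$$
where $\chi$ ranges over the homomorphisms $K\to\{\pm1\}$.

**Step 3: the score decomposes.** The orthogonal projection onto $E_\chi$ is $P_\chi=|K|^{-1}\sum_{\tau\in K}\chi(\tau)\tau$. It is admissible, so
$$P_\chi\nabla^2G=\nabla^2G\,P_\chi=P_\chi\nabla^2G\,P_\chi .$$
This is symmetric and positive semidefinite. Therefore $P_\chi\nabla G$ is the gradient of a convex function $G_\chi$. This function is constant along directions orthogonal to $E_\chi$, so all its subgradients lie in $E_\chi$.

By Step 2, $(I-\sum_\chi P_\chi)\nabla^2G=0$. Hence $(I-\sum_\chi P_\chi)\nabla G$ is a constant vector $\ell$ orthogonal to every $E_\chi$, and
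$$G=\sum_\chi G_\chi+\langle\ell,\cdot\rangle+\text{constant}.$$

Put $v_\chi=P_\chi u$. If $p\in C_r$, then $u(r)\in\partial G(p)$. The sum rule and orthogonality give
$$v_\chi(r)\in\partial G_\chi(p),\qquad u(r)=\ell+\sum_\chi v_\chi(r).$$
For $p\in C_r$, $p'\in C_{r'}$ and $t>0$, monotonicity of subgradients gives
$$\langle v_\chi(r)-v_\chi(r'),\,tp-p'\rangle\ge0 .$$
Dividing by $t$ and letting $t\to\infty$ shows that $v_\chi$ is proper. The sum $\sum_\chi v_\chi=u-\ell$ is strictly proper, and $\tau v_\chi=\chi(\tau)v_\chi$ for all $\tau\in K$. ∎

## B Missing Proofs in Section 5

### B.1 Proof of Theorem 5.2(a)

Let $i=1$ and fix a truthful profile of participant 2. The assumptions on $g$ give nonzero vectors $\alpha,\beta\in\mathbb R^d$ with
$$\langle\alpha,\pi\rangle=0,\quad\sum_\omega\alpha(\omega)\pi(\omega)g(\omega)=0,\quad\langle\beta,\mathbf 1\rangle=0,\quad\sum_\omega\beta(\omega)g(\omega)\ne0 .$$
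Give participant 1 two signals with vectors $x$ and $\pi-x$, where $\langle\alpha,x\rangle\ne0$.

For small $\varepsilon>0$, let $A=I+\varepsilon\beta\alpha^\top$. Form a second distribution by applying $A$ to these two vectors and $A^{-\top}$ to each $\nu_{2,r}$. Since $A\pi=\pi$ and $A^{-\top}\mathbf 1=\mathbf 1$, this distribution is valid and has the same prior. Each $\nu_{2,r}$ changes by a multiple of $\alpha$, so participant 2's reports remain correct.

The joint law of participant 1's signal and participant 2's report is unchanged, because $\langle Ax,A^{-\top}\nu_{2,r}\rangle=\langle x,\nu_{2,r}\rangle$. So participant 1 has the same best responses under both distributions. But $Ax=x+\varepsilon\langle\alpha,x\rangle\beta$ has a different posterior mean from $x$. His truthful strategy for the second distribution is therefore a non-truthful best response for the first. ∎

### B.2 Proof of Theorem 5.2(b)

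For a general mechanism, define the *marginal score* at $(a,\theta)$ by $S(r)=\partial F/\partial a_r\in\mathbb R^d$, with $F$ as in (1).

**Step 1: $S$ is proper at every truthful $(a,\theta)$.** Take $p\in C_r$, scaled so that $\pi-p\in O$. Give participant $i$ signals with vectors $\varepsilon p$, $\varepsilon(\pi-p)$, and the nonzero vectors $(1-\varepsilon)a_s$. Let him report $r$, a fixed correct report, and $s$, respectively.

He cannot gain by reporting $r'$ with small probability at the first signal. So $\langle S(r)-S(r'),p\rangle\ge0$ at the resulting family. Let $\varepsilon\to0$.

**Step 2: every proper score $v$ has $v(r')-v(r)\in\operatorname{span}\{\mathbf 1,g\}$.** This is a form of Savage's [1971] characterization. We prove it without regularity assumptions.

Take probability vectors $p\in C_r$ and $p'\in C_{r'}$. Let $x$ be orthogonal to $\mathbf 1$ and $g$, and small enough that the segment from $p$ to $p'$ stays in $O$ when shifted by $\pm x$. Put
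$$p_k=p+\tfrac kN(p'-p),\qquad r_k=\langle g,p_k\rangle,\qquad\Delta_k=v(r_{k+1})-v(r_k).$$
Properness gives $\langle\Delta_k,p_{k+1}\pm x\rangle\ge0\ge\langle\Delta_k,p_k\mp x\rangle$. Hence $2|\langle\Delta_k,x\rangle|\le\langle\Delta_k,p'-p\rangle/N$. Summing over $k$ gives
$$2|\langle v(r')-v(r),x\rangle|\le\langle v(r')-v(r),p'-p\rangle/N .$$
Let $N\to\infty$.

**Step 3: the relation extends to signed families.** Fix a truthful $(a^*,\theta^*)$ with prior $\pi^*$. Shift $g$ and the reports so that the prior mean is $0$. Let $\mathcal R_0$ be a finite set containing $0$, some nonzero report, and all reports in use. Enlarge it as in Lemma 3.2, applied to an interior point of $\Pi$.

A *type* is a tuple $z=(z_1,\dots,z_n)$ of vectors in $\mathbb R^{\mathcal R_0}$, each with entries summing to $1$. Negative entries are allowed. Write $[z]=z_1\otimes\dots\otimes z_n$.

A family supported on $\mathcal R_0$ gives state $\omega$ the type $z^\omega$ with $z_j^\omega(s)=\nu_{j,s}(\omega)$. Then $m=\sum_\omega\pi(\omega)[z^\omega]$. The equations $b_{j,s}\in\operatorname{span}C_s$ read
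$$\sum_\omega\pi(\omega)\,(g(\omega)-s)\,z_j^\omega(s)=0\qquad\text{for all }j\le n\text{ and }s\in\mathcal R_0.\tag{4}$$

Fix $r\in\mathcal R_0$. By (1) and the chain rule,
$$(S(r)-S(0))(\omega)=\Phi(z^\omega,m),$$
where the polynomial $\Phi$ does not depend on $\omega$ and has degree at most $T-1$ in $m$.

In the coordinates $(\pi,b)$, the equations (4) and the normalizations define an affine space. By the choice of $\mathcal R_0$, the truthful families contain a nonempty open subset of it. Steps 1 and 2 and the identity principle therefore give
$$\big(\Phi(z^\omega,m)\big)_\omega\in\operatorname{span}\{\mathbf 1,g\}$$
for all types and all nonzero real weights $\pi(\omega)$ that sum to $1$ and satisfy (4). Since $g$ is injective, *this vector is constant whenever two states have the same type*.

**Step 4: four states absorb the equations.** Let $\zeta\in\mathbb R^{\mathcal R_0}$ be the point mass at $0$. Choose $\xi\in\mathbb R^{\mathcal R_0}$ with $\sum_s\xi(s)=0$ and $\sum_ss\,\xi(s)=1$. For a signed measure $y$ on $\mathcal R_0^n$, let $y_0$ be its total mass and let $y_j$ be the first moment of its $j$-th coordinate.

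Give states $1,\dots,d-4$ arbitrary types and nonzero weights, and let $y=\sum_{\omega\le d-4}\pi(\omega)[z^\omega]$. For small $\varepsilon>0$:

- give state $d-3$ the weight $1/\varepsilon$ and the type $(\zeta-\varepsilon y_j\xi)_j$;
- give state $d-2$ the weight $1-y_0-1/\varepsilon$ and the type $(\zeta,\dots,\zeta)$.

The first $d-2$ states now have total mass $1$ and first moment $0$ in every coordinate.

Let $e_j(s)$ be their contribution to the left side of (4). Then
$$\bar e:=\sum_se_j(s)=\sum_{\omega\le d-2}\pi(\omega)g(\omega)$$
does not depend on $j$. It is nonzero for small $\varepsilon$, because $g(d-3)\ne g(d-2)$.

Give states $d-1$ and $d$ the common type $(e_j/\bar e)_j$ and the weights $t$ and $-t$, where $t=\bar e/(g(d)-g(d-1))$. These two states contribute nothing to $m$, and they contribute $-e_j(s)$ to (4). So (4) holds, and Step 3 gives $\Phi(z^1,m)=\Phi(z^2,m)$.

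As $\varepsilon\to0$, the measure $m$ converges to
$$\mathcal A(y)=y+(1-y_0)\,\zeta^{\otimes n}-\sum_{j=1}^n y_j\,\zeta^{\otimes(j-1)}\otimes\xi\otimes\zeta^{\otimes(n-j)},$$
which is an affine function of $y$. By continuity, the weights of the first $d-4$ states may now be zero. Setting the weights of states 1 and 2 to zero, we obtain
$$\Phi(z^1,\mathcal A(y))=\Phi(z^2,\mathcal A(y))\tag{5}$$
for all types $z^1,z^2$ and every $y$ that is a linear combination of at most $d-6$ measures $[z]$.

**Step 5: degree counting.** Point masses have the form $[z]$, so (5) holds for every $y$ with at most $d-6$ nonzero entries. The difference of its two sides is a polynomial in $y$ of degree at most $T-1\le d-6$. Each monomial involves at most $d-6$ entries, so this polynomial is identically zero.

A truthful family with prior $\pi^*$ has total mass $1$ and first moments $0$, so $\mathcal A(m)=m$. Thus $S(r)-S(0)$ is a multiple of $\mathbf 1$ at every such family supported on $\mathcal R_0$. Properness at a point of $C_r$ and at a point of $C_0$ forces this multiple to be zero. This holds for every $r\in\mathcal R_0$.

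Let $a^0$ describe the strategy of always reporting the prior mean, so that $a^0_0=\pi^*$ and all its other vectors are zero. Since $\pi^*\in C_0$, the segment from $a^*$ to $a^0$ consists of truthful families. The derivative of $F(\cdot,\theta^*)$ along this segment is
$$\sum_r\langle S(r),a^0_r-a^*_r\rangle=\langle S(0),\pi^*-\pi^*\rangle=0 .$$
Hence $F(a^0,\theta^*)=F(a^*,\theta^*)$. ∎
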